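\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,mathrsfs,eucal}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Set}{\mathbf{Set}}
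\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Emb}{Emb}

\title{Pre-Galois theory without amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Harman and Snowden identifies every pre-Galois category with the category of finitary smooth sets for an admissible group. It rests on a non-degeneracy axiom, which is a form of the amalgamation property. We remove this axiom. Our main theorem shows that every $\rB$-category with atomic final object is the category of finitary $G$-sets with stabilizers in a suitable class of subgroups of a group $G$, and it determines exactly which categories arise in this way. The theorem of Harman and Snowden is a special case. We also show that every $\rB$-category is a localization of a non-degenerate one, and that it can be realized using an admissible group exactly when its atoms have finitely many quotients. Two examples show that the natural common strengthening of these results is false.
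\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background} \label{ss:background}

Grothendieck's Galois theory uses a fiber functor to recognize the category of finite sets acted on by a profinite group. Harman and Snowden \cite{HS} developed a version of this theory in which no fiber functor is given. They consider the following axioms on an essentially small category $\cB$.
\begin{enumerate}
\item Finite co-products exist. The initial object $\bzero$ is called \defn{empty}.
\item Each object is a finite co-product of \defn{atoms}, that is, non-empty objects that are indecomposable under co-product.
\item The functor $\Hom(X,-)$ preserves finite co-products for each atom $X$.
\item Finite limits exist. The final object is denoted $\bone$.
\item A monomorphism between atoms is invertible.
\item A fiber product of two atoms over an atom is never empty.
\item The object $\bone$ is an atom.
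\item Each equivalence relation has a co-equalizer, of which it is the kernel pair.
\end{enumerate}
The category is a \defn{$\rB_1$-category} if (a)--(d) hold, a \defn{$\rB$-category} if (a)--(e) hold, a \defn{non-degenerate $\rB$-category} if (a)--(g) hold, and \defn{pre-Galois} if all the axioms hold.

Given a group $G$ and a conjugation-stable set $\sE$ of subgroups, let $\bS(G;\sE)$ be the category of $G$-sets that have finitely many orbits and all stabilizers in $\sE$. A topological group is \defn{admissible} if it is Hausdorff, its open subgroups form a neighborhood basis of the identity, and $U\backslash G/V$ is finite for all open subgroups $U$ and $V$. A \defn{stabilizer class} in such a group is a neighborhood basis of open subgroups that contains $G$ and is stable under conjugation and finite intersections. One writes $\bS(G)$ when $\sE$ consists of all open subgroups.

The main theorem of \cite{HS} says that every pre-Galois category is equivalent to $\bS(G)$ for an admissible group $G$. Without (h), one obtains $\bS(G;\sE)$ for a stabilizer class $\sE$; see \cite[Theorem~6.15]{HS} for the countable case and \cite[Theorem~3.6]{Sno} for the general statement. As far as we know, this is the strongest previous classification. It says nothing when (f) fails, and that axiom is described in \cite[\S 1.4]{HS} as apparently essential. In this paper we give a classification without it.

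\subsection{Admissible pairs}

A map of transitive $G$-sets is surjective. The following class therefore contains every $\rB_1$-category that could be of the form $\bS(G;\sE)$.

\begin{definition}
A \defn{weak $\rB$-category} is a $\rB_1$-category in which every map of atoms is an epimorphism. An atom $X$ of such a category $\cB$ is \defn{good} if $\cB_{/X}$ is a non-degenerate $\rB$-category, and \defn{bad} otherwise.
\end{definition}

Every $\rB$-category is a weak $\rB$-category \cite[Proposition~3.11]{HS}. The corresponding group-theoretic notion is as follows.

\begin{definition}
An \defn{admissible pair} is a group $G$ with a set $\sE$ of subgroups such that:
\begin{enumerate}[(P1)]
\item $\sE$ contains $G$, is stable under conjugation, and has trivial intersection.
\item If $U,V\in\sE$ and $U\cap V$ contains a member of $\sE$, then $U\cap V\in\sE$.
\item For $U,V\in\sE$, only finitely many double cosets $UgV$ satisfy $U\cap gVg^{-1}\in\sE$.
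\end{enumerate}
\end{definition}

For such a pair, $\bS(G;\sE)$ is a weak $\rB$-category. If the members of $\sE$ contained in $U\in\sE$ are closed under pairwise intersection, then $G/U$ is good (Proposition~\ref{prop:pair}). We call the pair \defn{tight} if the converse holds for every $U\in\sE$. Thus in a tight pair, $\sE$ is closed under intersection below every subgroup where the category permits it.

\subsection{The main theorem}

Our classification has no countability hypothesis.

\begin{theorem} \label{thm:main}
The following conditions on a category $\cB$ are equivalent:
\begin{enumerate}
\item $\cB$ is a weak $\rB$-category with atomic final object.
\item $\cB$ is equivalent to $\bS(G;\sE)$ for an admissible pair $(G,\sE)$.
\item $\cB$ is equivalent to $\bS(G;\sE)$ for a tight admissible pair $(G,\sE)$.
\end{enumerate}
\end{theorem}

The condition on $\bone$ loses nothing, since a $\rB_1$-category is the product of its slices over the atoms of $\bone$ (compare \cite[Remark~3.3]{HS}). So the theorem describes all $\rB$-categories. If $\cB$ is a non-degenerate $\rB$-category, then tightness at $U=G$ makes $G$ an admissible group and $\sE$ a stabilizer class, and we recover the theorems quoted above (Corollary~\ref{cor:HS}).

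\subsection{Admissible groups}

It is natural to ask how much of the degenerate theory can be seen using only admissible groups. We say that $\cB$ is a \defn{localization} of $\cB'$ if there is a functor $\Psi\colon\cB'\to\cB$ that preserves finite limits and finite co-products and induces an equivalence $\cB'[\Sigma^{-1}]\to\cB$, where $\Sigma$ is the class of maps inverted by $\Psi$. A \defn{quotient} of an atom $X$ is a map from $X$ to an atom, taken up to isomorphism of the target. Quotients are ordered by factorization.

\begin{theorem} \label{thm:adm}
Let $\cB$ be a $\rB_1$-category.
\begin{enumerate}
\item $\cB$ is a localization of $\bS(G;\sF)$, for some admissible group $G$ and stabilizer class $\sF$, if and only if it is a weak $\rB$-category.
\item $\cB$ is equivalent to $\bS(G;\sE)$, for some admissible group $G$ and conjugation-stable set $\sE$ of open subgroups, if and only if it is a weak $\rB$-category in which each atom has finitely many quotients.
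\end{enumerate}
\end{theorem}

The finiteness in (b) is automatic for a weak $\rB$-category that is \defn{finitely generated}, meaning that every atom is a summand of a power of one fixed object.

The set $\sE$ in Theorem~\ref{thm:adm}(b) need not satisfy (P2). Call an admissible pair \defn{strongly admissible} if $G$ has an admissible topology in which the members of $\sE$ are open. The best statement one could hope for is that every $\rB$-category with atomic final object comes from a strongly admissible pair. This holds for all the examples built from relational structures in \cite[\S 7]{HS}, but in general it fails for two different reasons.

\begin{theorem} \label{thm:strong}
\leavevmode
\begin{enumerate}
\item A weak $\rB$-category with atomic final object comes from a strongly admissible pair if the quotients of each atom form a finite distributive lattice.
\item There is a category that satisfies every pre-Galois axiom except \textup{(f)} and has an atom with infinitely many quotients.
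\item There is a finitely generated $\rB$-category with atomic final object that comes from no strongly admissible pair.
\end{enumerate}
\end{theorem}

No $\rB$-category with infinitely many quotients of one object was known in \cite[Remark~4.7]{HS}. Our example for (b) is defined directly from a group, and so also supplies the direct construction of a degenerate $\rB$-category asked for in \cite[\S 1.3]{HS}. We do not have a necessary and sufficient condition for a category to come from a strongly admissible pair.

\subsection{Overview of proof}

Without (f), there need be no Fra\"iss\'e limit. In its place we use \defn{complexes}, which are certain set-valued functors on the category of atoms. Complexes can be glued along any tree. Over good atoms they can also be amalgamated in a stronger sense, and this yields a partially homogeneous complex for each connected family of good atoms. We glue these together, and then make the bad part homogeneous by adjoining free generators to the automorphism group. The resulting group acts on a tree, which lets us compare stabilizers. To prove Theorem~\ref{thm:adm}, we encode atoms as labeled graphs and apply Theorem~\ref{thm:main} to the class of all finite labeled graphs.

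\subsection{Related work}

The framework of this paper comes from \cite{HS}, as does the idea of using axiom (e) to prove fullness. Topos-theoretic forms of the non-degenerate theory appear in work of Blass--\v{S}\v{c}edrov \cite{BS} and Caramello \cite{Car}. A different weakening of the double coset condition, local Roelcke precompactness, is studied in \cite{BT}.

The chain argument in \S\ref{ss:good} is modeled on that of J\'onsson \cite{Jon}. Realizing prescribed isomorphisms by new generators goes back to Higman--Neumann--Neumann \cite{HNN}. The closest use of this idea that we know is the realization of fusion systems by Leary and Stancu \cite{LS}. The embedding of inverse semigroups into semigroups of cosets \cite{McA} is in a similar spirit. The calculus of fractions used in \S\ref{ss:loc} is that of \cite{GZ}.

\subsection{Outline}

In \S\ref{s:pairs}, we study the category attached to an admissible pair. In \S\ref{s:complex}, we introduce complexes, and in \S\ref{s:homog} we use them to prove Theorem~\ref{thm:main}. In \S\ref{s:adm}, we prove Theorems~\ref{thm:adm} and~\ref{thm:strong}(a). The examples in \S\ref{s:examples} prove the rest of Theorem~\ref{thm:strong}.

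\subsection{Notation}

The following notation is used throughout:
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[$\cT$] a full subcategory of $\cB$ with one atom from each isomorphism class
\item[$h^X$] the functor $\Hom(X,-)\colon\cT\to\Set$
\item[$|x|$] the type of a cell $x$ (see \S\ref{ss:complex})
\item[$G_x$] the stabilizer of $x$ in $G$
\end{description}

\section{Admissible pairs} \label{s:pairs}

In this section, we collect some elementary facts and prove the easy direction of the main theorem.

\subsection{Weak $\rB$-categories}

A category satisfying axioms (a)--(c) is the category of formal finite co-products of its atoms \cite[Proposition~5.1]{HS}. An \defn{atom of $Y$} means a summand in a decomposition of $Y$ into objects of $\cT$. A map from an atom to $Y$ factors through exactly one atom of $Y$, and does so uniquely. In particular, the inclusion of an atom of $Y$ is a monomorphism.

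\begin{proposition} \label{prop:basic}
Let $\cB$ be a weak $\rB$-category.
\begin{enumerate}
\item A map of atoms that has a left inverse is an isomorphism.
\item All $\Hom$ sets in $\cB$ are finite.
\item If $\cB$ is finitely generated, then each atom has finitely many quotients.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In any category, an epimorphism with a left inverse is invertible.

(b) It suffices to consider maps $f\colon X\to Y$ of atoms. The map $(\id,f)$ factors through an atom $Z$ of $X\times Y$. The first projection $p_1\colon Z\to X$ is left inverse to $X\to Z$, so it is invertible by (a). Thus $f=p_2p_1^{-1}$ is determined by $Z$.

(c) Suppose every atom is a summand of a power of $X_0$. Let $f\colon X\to Y$ be a map of atoms, with $Y$ an atom of $X_0^n$, and let $S\subset\Hom(X,X_0)$ be the set of coordinates of $f$. The natural map $X\to X_0^S$ factors through an atom $Y_S$. Repeating and omitting coordinates gives maps $Y_S\to Y$ and $Y\to Y_S$ under $X$. They are mutually inverse, as the maps from $X$ are epimorphisms. So $S$ determines the quotient $f$, and (b) finishes the proof.
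\end{proof}

Explicitly, an atom $X$ is good if the following holds for every atom $Z$ admitting a map to $X$: monomorphisms from atoms to $Z$ are invertible, and fiber products of atoms over $Z$ are non-empty. It follows that \emph{an atom mapping to a good atom is good}.

\subsection{The category of a pair}

Let $\sE$ be a set of subgroups of $G$ satisfying (P1) and (P2). For a $G$-set $S$, let $S^\circ$ be the set of points whose stabilizer belongs to $\sE$. In the next proposition, the symbol $\times$ refers to products of sets.

\begin{proposition} \label{prop:pair}
The category $\cB=\bS(G;\sE)$ is a weak $\rB$-category if and only if \textup{(P3)} holds. In this case:
\begin{enumerate}
\item The final object is atomic, and the fiber product in $\cB$ of $X$ and $Y$ over $Z$ is $(X\times_ZY)^\circ$.
\item $\cB$ is a $\rB$-category if and only if for all $U\subsetneq V$ in $\sE$ there is $g\in V\setminus U$ with $U\cap gUg^{-1}\in\sE$.
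\item If the members of $\sE$ contained in $U\in\sE$ are closed under pairwise intersection, then $G/U$ is good.
\end{enumerate}
\end{proposition}

\begin{proof}
Co-products in $\cB$ are disjoint unions, atoms are transitive sets, and the one-point set is final. Hence axioms (a)--(c) and (g) hold, and maps of atoms are epimorphisms.

The orbits on $(G/U\times G/V)^\circ$ correspond to the double cosets in (P3). So if (P3) holds, then $(X\times_ZY)^\circ$ belongs to $\cB$. By (P2), any $G$-map from an object of $\cB$ to $X\times_ZY$ lands in this subset, which is therefore the fiber product. Conversely, suppose that $X$ and $Y$ have a product $W$ in $\cB$. Each orbit on $(X\times Y)^\circ$ is an object of $\cB$ with maps to $X$ and $Y$, and so lies in the image of $W$. There are thus finitely many such orbits. This proves the first assertion and (a).

For (b), a map of atoms is isomorphic to a projection $G/U\to G/V$ with $U\subset V$. It is a monomorphism if and only if $(G/U\times_{G/V}G/U)^\circ$ is the diagonal, that is, if and only if there is no $g$ as in the statement.

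For (c), let $Z$ be an atom over $G/U$. The hypothesis gives $(X\times_ZY)^\circ=X\times_ZY$ for all $X$ and $Y$ over $Z$. So fiber products of atoms over $Z$ are non-empty. A monomorphism from an atom to $Z$ is injective, and hence bijective.
\end{proof}

\section{Complexes} \label{s:complex}

In this section, we introduce the objects on which our groups will act, and give two ways of combining them. Throughout \S\ref{s:complex} and \S\ref{s:homog}, we fix a weak $\rB$-category $\cB$ with atomic final object, and take $\bone\in\cT$.

\subsection{Basic definitions} \label{ss:complex}

Let $P\colon\cT\to\Set$ be a functor. An element $x\in P(X)$ is a \defn{cell} of \defn{type} $|x|=X$. It is called good or bad according to its type. For $f\colon X\to Y$, write $fx$ for the image of $x$ in $P(Y)$. Put $y\le x$ if $y=fx$ for some $f$. This is a preorder, and a cell above a good cell is good. The cells below $x$ form a subfunctor $\langle x\rangle$.

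\begin{definition}
The functor $P$ is a \defn{complex} if:
\begin{enumerate}[(C1)]
\item $P(\bone)$ consists of one cell, denoted $*$.
\item If $f,g\colon|x|\to Y$ satisfy $fx=gx$, then $f=g$.
\item Two cells that have an upper bound have a least upper bound, called a \defn{join}.
\end{enumerate}
A complex is \defn{directed} if any two cells have an upper bound. An \defn{embedding} $P\to Q$ of complexes is an injective natural transformation such that two cells of $P$ that have an upper bound in $Q$ have one in $P$. Its image is a \defn{subcomplex} of $Q$.
\end{definition}

A subfunctor is closed downwards. It follows that embeddings preserve joins, and that a subcomplex contains every join of two of its cells. We write $x\vee y$ for any join of $x$ and $y$.

\begin{lemma} \label{lem:join}
Let $z$ be a join of $x=fz$ and $y=gz$ in a complex $P$. Then $(f,g)$ is an isomorphism from $|z|$ to an atom of $|x|\times|y|$, and $z$ is the only cell $z'$ of type $|z|$ with $fz'=x$ and $gz'=y$. In particular, $G_z=G_x\cap G_y$ for any group $G$ acting on $P$.
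\end{lemma}

\begin{proof}
The map $(f,g)$ factors through a map $u\colon|z|\to Z$, where $Z$ is an atom of $|x|\times|y|$. The cell $uz$ is an upper bound for $x$ and $y$, so $z=vuz$ for some $v$. By (C2) we have $vu=\id$, and so $u$ is invertible by Proposition~\ref{prop:basic}(a).

A cell $z'$ as in the statement is also an upper bound, so $z=\varphi z'$ for some $\varphi$. Then (C2) gives $f\varphi=f$ and $g\varphi=g$. As $(f,g)$ is a monomorphism, $\varphi=\id$.
\end{proof}

\begin{lemma} \label{lem:directed}
\leavevmode
\begin{enumerate}
\item Each $h^X$ is a directed complex, and $h^{\bone}$ has only one cell.
\item A natural transformation from a directed complex to a complex is an embedding. In particular, $\langle x\rangle$ is a subcomplex isomorphic to $h^{|x|}$.
\item The colimit of a directed system of directed complexes is a directed complex.
\end{enumerate}
\end{lemma}

\begin{proof}
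(a) Axiom (C1) is clear, (C2) holds because maps of atoms are epimorphisms, and $\id_X$ is a greatest cell. Given cells $x$ and $y$, the map $(x,y)\colon X\to|x|\times|y|$ factors through an atom $Z$, giving an upper bound $z\colon X\to Z$. Suppose $x=fw$ and $y=gw$. Then $(f,g)$ factors through an atom of $|x|\times|y|$, which must be $Z$, and so $z\le w$. This proves (C3). Finally, a map from $\bone$ to an atom has a left inverse, and so is invertible.

(b) Suppose $x$ and $y$ have the same image. Write $x=fz$ and $y=gz$. Applying (C2) to the image of $z$ gives $f=g$, so $x=y$. The condition on upper bounds is automatic.

(c) By (b), the colimit is a directed union along embeddings, and these preserve joins.
\end{proof}

\subsection{Gluing along a tree}

Let $T$ be a tree. Suppose we are given a complex $P_v$ for each vertex $v$, a complex $R_e$ for each edge $e$, and an embedding $R_e\to P_v$ whenever $v$ is an endpoint of $e$. Let $\Omega$ be the colimit of this diagram of functors.

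\begin{proposition} \label{prop:tree}
The functor $\Omega$ is a complex, and each map $P_v\to\Omega$ is an embedding. For a cell $x$ of $\Omega$, the vertices $v$ with $x\in P_v$ form a subtree $T_x$. If $e$ has endpoints $v$ and $w$, then $P_v\cap P_w=R_e$.
\end{proposition}

\begin{proof}
The set $\Omega(X)$ is the set of components of the graph with vertices $\coprod_vP_v(X)$ and edges $\coprod_eR_e(X)$. The projection of this graph to $T$ is injective on the edges at each vertex, so it takes paths without backtracking to paths without backtracking. Each component therefore maps isomorphically onto a subtree. This proves that $P_v\to\Omega$ is injective, as well as the last two assertions. Axioms (C1) and (C2) follow.

Suppose $x$ and $y$ have an upper bound in $\Omega$. It lies in some $P_v$, which then contains $x$ and $y$. Let $z$ be their join in $P_v$. We claim that $z$ belongs to $P_w$, and is their join there, for every $w\in T_x\cap T_y$. Since $T_x\cap T_y$ is connected, by induction we may assume that an edge $e$ joins $v$ to $w$. Then $x$ and $y$ lie in the subcomplex $R_e$ of $P_v$, so $z$ lies in $R_e$ and is their join there. The embedding $R_e\to P_w$ preserves joins, which proves the claim.

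Every upper bound for $x$ and $y$ lies in some $P_w$ with $w\in T_x\cap T_y$. So $z$ is a join in $\Omega$. The claim also shows that each $P_w\to\Omega$ is an embedding.
\end{proof}

\subsection{Amalgamation}

Gluing usually destroys directedness. Over a good cell, there is another construction that retains it.

\begin{proposition} \label{prop:amalg}
Let $R\to P$ and $R\to Q$ be embeddings of directed complexes, and suppose $R$ has a good cell. Then there is a directed complex $S$ with embeddings $P\to S$ and $Q\to S$ that agree on $R$.
\end{proposition}

\begin{proof}
Let $I$ be the set of triples $(p,q,r)$ of cells of $P$, $Q$, and $R$ such that $r$ is good, $r\le p$, and $r\le q$. Preordered componentwise, $I$ is non-empty and directed. By (C2), each inequality of cells determines a unique map of their types. The colimits over $I$ of $h^{|p|}$, $h^{|q|}$, and $h^{|r|}$ are then $P$, $Q$, and $R$.

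For $i=(p,q,r)$, put $W_i=|p|\times_{|r|}|q|$. This is non-empty since $r$ is good. The $W_i$ form an inverse system, so their sets of atoms form a directed inverse system of non-empty finite sets. Its limit is non-empty. We may thus choose an atom $Z_i$ of each $W_i$ so that the transition maps carry $Z_j$ to $Z_i$ for $i\le j$. Put $S=\varinjlim h^{Z_i}$. The projections from $Z_i$ to $|p|$ and $|q|$ give maps $P\to S$ and $Q\to S$ that agree on $R$. Now apply Lemma~\ref{lem:directed}.
\end{proof}

\section{Homogeneous complexes} \label{s:homog}

In this section, we construct a complex with many automorphisms, and deduce the main theorem from it.

\subsection{Good atoms} \label{ss:good}

By a \defn{component} we mean a connected component of the full subcategory of $\cT$ on the good atoms.

\begin{proposition} \label{prop:K}
For each component $\cC$ there is a directed complex $K=K_{\cC}$ such that:
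\begin{enumerate}
\item A good atom $X\in\cT$ belongs to $\cC$ if and only if $K(X)$ is non-empty.
\item $\Aut(K)$ acts transitively on $K(X)$ for all $X\in\cC$.
\item If $x$ is good and $y\not\le x$, then some automorphism of $K$ fixes $x$ and moves $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a set of diagrams $P\leftarrow R_j\to Q_j$ as in Proposition~\ref{prop:amalg}, all with the same $P$. Well-order them, amalgamate one at a time, and take unions at limit stages. This gives a directed complex $P'\supset P$ such that every $R_j\to P$ extends to an embedding $Q_j\to P'$.

Put $K_0=h^{X_0}$ for some $X_0\in\cC$. By the previous paragraph, there are directed complexes $K_0\subset K_1\subset\cdots$ with the following properties.
\begin{enumerate}[(i)]
\item If $x\in K_n$ is good and $f\colon Y\to|x|$ is a map in $\cT$, then $x=fy$ for some $y\in K_{n+1}$.
\item If $R\subset K_n$ is a directed subcomplex with a good cell, then every embedding $R\to K_n$ extends to an embedding $K_n\to K_{n+1}$.
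\end{enumerate}
For (i), use the diagrams $K_n\leftarrow h^{|x|}\to h^Y$. Let $K=\bigcup_nK_n$.

(a) By (i), the set of good atoms $X$ with $K(X)$ non-empty is a union of components. It contains $X_0$. It is connected, because any two good cells have an upper bound, which is good.

(b) Let $x,y\in K_n$ be good cells of the same type, and let $\sigma_0\colon\langle x\rangle\to\langle y\rangle$ be the isomorphism taking $x$ to $y$. Suppose we have extended $\sigma_0$ to an isomorphism $\sigma_i$ between directed subcomplexes of $K_{n+i}$. Apply (ii) to $\sigma_i$ if $i$ is even, and to $\sigma_i^{-1}$ if $i$ is odd. We obtain an extension $\sigma_{i+1}$, between directed subcomplexes of $K_{n+i+1}$, whose domain (respectively, image) is $K_{n+i}$. The union of the $\sigma_i$ is an automorphism taking $x$ to $y$.

(c) Let $z=x\vee y$ and write $x=fz$. Since $y\not\le x$, the map $f$ is not invertible. Since $x$ is good, $f$ is not a monomorphism. There are thus distinct maps $g_1,g_2\colon W\to|z|$ in $\cT$ with $fg_1=fg_2$. By (i), we have $z=g_1w$ for some cell $w$. The cell $z'=g_2w$ differs from $z$ by (C2), and $fz'=x$. By (b), some automorphism takes $z$ to $z'$. It fixes $x$ and moves $z$, so it moves $y$ by Lemma~\ref{lem:join}.
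\end{proof}

\subsection{All atoms}

We now extend homogeneity to the bad atoms.

\begin{theorem} \label{thm:Omega}
There is a complex $\Omega$ with an action of a group $G$ such that:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item Each $\Omega(X)$ is non-empty and transitive.
\item If $G_x\subset G_y$, then $y\le x$.
\item Any two cells above a common good cell have an upper bound.
\end{enumerate}
\end{theorem}

If $\bone$ is good, then all atoms are good and form one component $\cC$. We can then take $\Omega=K_{\cC}$ and $G=\Aut(\Omega)$. So assume for the rest of the proof that $\bone$ is bad.

Take a countably infinite number of copies of each $K_{\cC}$, and of $h^X$ for each bad $X\in\cT$. Glue them all along the cell $*$. The result $P$ is a complex, by Proposition~\ref{prop:tree} applied to a star with $h^{\bone}$ at the center. We call the copies the \defn{pieces} of $P$. Let
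\begin{displaymath}
H=\Aut(P)\times\langle\iota\rangle,
\end{displaymath}
where $\iota$ has order two and acts trivially on $P$.

\begin{lemma} \label{lem:P}
Every $P(X)$ is non-empty. If $x\in P$ is good, then $H$ is transitive on $P(|x|)$, every cell fixed by $H_x$ is below $x$, and any two cells above $x$ have an upper bound.
\end{lemma}

\begin{proof}
The first assertion is clear. The cell $*$ is bad, and so are all cells of $h^X$ when $X$ is bad. Hence a good cell $x$ lies in exactly one piece, which is a copy of $K_{\cC}$ for the component $\cC$ containing $|x|$. All cells above $x$ lie in this piece, which is directed.

Automorphisms of a piece, and permutations of the copies of a given complex, define automorphisms of $P$. Transitivity thus follows from Proposition~\ref{prop:K}(b). Now suppose $y\not\le x$. If $y$ lies in the piece of $x$, then $H_x$ moves it by Proposition~\ref{prop:K}(c). Otherwise, we can move it by exchanging its piece with another copy that does not contain $x$.
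\end{proof}

Let $S$ be the set of pairs $(x,y)$ of bad cells of $P$ of the same type. We allow $x=y$. Let $G$ be the free product of $H$ with the free group on symbols $t_s$, for $s\in S$. Let $T$ be the graph with vertex set $G/H$ and edge set $G\times S$, where $(g,s)$ joins $gH$ to $gt_sH$. This is a tree: it is the Bass--Serre tree of the graph of groups with one vertex group $H$ and one loop with trivial edge group for each $s$ \cite[I.5]{Ser}. The group $G$ acts freely on its edges.

At a vertex $v$, place the copy $P_v$ of $P$ whose cells are the symbols $[g,x]$, with $g\in v$ and $x\in P$, subject to $[gh,x]=[g,hx]$ for $h\in H$. At the edge $(g,s)$ with $s=(x,y)$, place $h^{|x|}$, and embed it at the two endpoints using the cells $[g,y]$ and $[gt_s,x]$. Let $\Omega$ be the complex obtained by gluing. The group $G$ acts on it by $g'[g,x]=[g'g,x]$.

Identify $P$ with the complex at the base vertex $o=H$. Every cell of $\Omega$ is a translate of a cell of $P$. For $s=(x,y)\in S$, the construction and Proposition~\ref{prop:tree} give
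\begin{equation} \label{eq:t}
t_sx=y, \qquad P\cap t_sP=\langle y\rangle.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Omega}]
Condition (H1) follows from Lemma~\ref{lem:P}, together with \eqref{eq:t} for bad atoms. In the other two conditions, we may translate so that the given cell $x$ lies in $P$.

Suppose $G_x\subset G_y$. The element $\iota$ fixes $x$, so it fixes $y$ and preserves the subtree $T_y$. It also fixes $o$. It therefore fixes the vertex of $T_y$ nearest to $o$, and the path between these two vertices. Since $\iota$ fixes no edge, we have $o\in T_y$, that is, $y\in P$. If $x$ is good, then $y\le x$ by Lemma~\ref{lem:P}. If $x$ is bad, then $t=t_{(x,x)}$ fixes $x$, and so $y=ty$ belongs to $P\cap tP=\langle x\rangle$. This proves (H2).

Finally, suppose $x$ is good. The complexes on the edges have only bad cells, so $T_x=\{o\}$. Every cell above $x$ thus lies in $P$, and (H3) follows from Lemma~\ref{lem:P}.
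\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (c) implies (b), and (b) implies (a) by Proposition~\ref{prop:pair}. Assume (a), and take $\Omega$ and $G$ as in Theorem~\ref{thm:Omega}. Replace $G$ with its image in $\Aut(\Omega)$, which does not affect (H1)--(H3). Let $\sE$ be the set of stabilizers of cells. Then (P1) holds.

By (H1), $X\mapsto\Omega(X)$ is an essentially surjective functor from $\cT$ to the atoms of $\bS(G;\sE)$. It is faithful by (C2). Let $\varphi\colon\Omega(X)\to\Omega(Y)$ be a $G$-map, and pick $x\in\Omega(X)$. By (H2), we have $\varphi(x)=fx$ for some $f$, and then $\varphi=\Omega(f)$ by transitivity. So the functor is full. Passing to finite co-products gives $\cB\cong\bS(G;\sE)$.

If $G_w\subset G_x\cap G_y$, then $w$ is an upper bound for $x$ and $y$ by (H2). So $G_x\cap G_y=G_{x\vee y}$ belongs to $\sE$ by Lemma~\ref{lem:join}. This proves (P2), and (P3) follows from Proposition~\ref{prop:pair}.

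Lastly, suppose $G/G_x$ is good, so that $x$ is a good cell. If $G_y$ and $G_z$ are contained in $G_x$, then $y$ and $z$ are above $x$ by (H2). They have a join by (H3), and so $G_y\cap G_z\in\sE$. The pair is therefore tight.
\end{proof}

\begin{corollary}[{\cite{HS}, \cite[Theorem~3.6]{Sno}}] \label{cor:HS}
A non-degenerate $\rB$-category is equivalent to $\bS(G;\sE)$ for an admissible group $G$ and a stabilizer class $\sE$. If it is pre-Galois, then it is equivalent to $\bS(G)$.
\end{corollary}

\begin{proof}
Realize the category by a tight pair. As $\bone$ is good, $\sE$ is closed under finite intersections, and so is a neighborhood basis for a group topology. This topology is admissible by (P1) and (P3). If equivalence relations are effective, then $\sE$ contains every open subgroup by \cite[Proposition~4.10]{HS}.
\end{proof}

\section{Realization by admissible groups} \label{s:adm}

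In this section, we compare an arbitrary weak $\rB$-category with non-degenerate ones.

\subsection{Categories of embeddings} \label{ss:BB}

For an essentially small category $\cA$, let $\BB(\cA)$ be the category of formal finite co-products of objects of $\cA^{\op}$. Write $(A)$ for the atom corresponding to $A$. An \defn{amalgamation set} for a diagram $B\leftarrow A\to C$ is a set of commutative squares completing it, such that any completion receives a map from exactly one member of the set, and this map is unique.

We use the following criterion \cite[Proposition~5.4, Theorem~5.8]{HS}. If $\cA$ has an initial object and each such diagram has a finite amalgamation set, then $\BB(\cA)$ is a $\rB_1$-category with atomic final object. If moreover all epimorphisms in $\cA$ are invertible, then it is a $\rB$-category. If in addition all amalgamation sets are non-empty, then it is non-degenerate. The atoms of $(B)\times_{(A)}(C)$ are the members of the amalgamation set \cite[\S 5.3]{HS}.

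\subsection{Localizations} \label{ss:loc}

Let $\cB$ be a weak $\rB$-category, with no condition on its final object. A \defn{labeled graph} is a set $P$, together with a type $|p|\in\cT$ for each $p\in P$ and a subset $E(p,q)\subset\Hom(|p|,|q|)$ for all $p,q\in P$. An \defn{embedding} is an injection $j$ with $|j(p)|=|p|$ and $E(j(p),j(q))=E(p,q)$. Let $\cA$ be the category of finite labeled graphs and embeddings, and put $\cB'=\BB(\cA)$.

\begin{lemma} \label{lem:graphs}
$\cB'$ is a non-degenerate $\rB$-category.
\end{lemma}

\begin{proof}
The empty graph is initial. The jointly surjective completions of $B\leftarrow A\to C$, up to isomorphism, form an amalgamation set. It is finite by Proposition~\ref{prop:basic}(b). It contains the union of $B$ and $C$ along $A$, with $E$ empty on all new pairs. Taking $C=B$ in this construction shows that a non-surjective embedding is not an epimorphism.
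\end{proof}

For $X\in\cT$, make the set of cells of $h^X$ into a labeled graph, possibly infinite, by putting $E(p,q)=\{f : fp=q\}$. A map $u\colon X'\to X$ in $\cT$ induces an embedding $h^X\to h^{X'}$, because $u$ is an epimorphism.

Let $P$ be a finite labeled graph. A type-preserving function $P\to h^X$ is the same as a morphism $X\to\prod_{p\in P}|p|$. This morphism factors through a unique atom $Z$ of the product, and the function accordingly factors as $P\to h^Z\to h^X$. It is an embedding if and only if $P\to h^Z$ is. Let $\Psi(P)$ be the co-product of the atoms $Z$ for which this holds. Then
\begin{equation} \label{eq:Psi}
\Hom_{\cB}(X,\Psi(P))=\Emb(P,h^X),
\end{equation}
naturally in $X\in\cT$. By Yoneda's lemma, $(P)\mapsto\Psi(P)$ extends to a functor $\Psi\colon\cB'\to\cB$ that preserves finite co-products.

\begin{lemma}
The functor $\Psi$ preserves finite limits.
\end{lemma}

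\begin{proof}
For $X\in\cT$ and $Y\in\cB'$, equation \eqref{eq:Psi} gives
\begin{displaymath}
\Hom_{\cB}(X,\Psi(Y))=\varinjlim_Q\Hom_{\cB'}((Q),Y),
\end{displaymath}
where $Q$ runs over the finite induced subgraphs of $h^X$. Filtered colimits of sets commute with finite limits, and limits in $\cB$ are detected by maps from atoms.
\end{proof}

\begin{lemma} \label{lem:lift}
\leavevmode
\begin{enumerate}
\item If $Q$ is a finite induced subgraph of $h^X$ containing $\id_X$, then the map $X\to\Psi(Q)$ corresponding to the inclusion is an isomorphism.
\item For any $Y\in\cB'$ and any map $u\colon X\to\Psi(Y)$ in $\cB$, there is a map $v\colon Y'\to Y$ and an isomorphism $X\cong\Psi(Y')$ that identifies $u$ with $\Psi(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $j\colon Q\to h^{X'}$ be an embedding, and put $w=j(\id_X)$. For $q\in Q$ we have $q\in E(\id_X,q)$, and so $j(q)=qw$. Conversely, every $w\colon X'\to X$ defines an embedding by this formula. Thus $\Hom(X',X)\to\Emb(Q,h^{X'})$ is bijective for all $X'\in\cT$.

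(b) By taking co-products, we may assume that $X\in\cT$ and $Y=(P)$. Then $u$ is an embedding $P\to h^X$. Let $Q$ consist of its image together with $\id_X$, take $Y'=(Q)$, and apply (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}(a)]
By Lemma~\ref{lem:graphs} and Corollary~\ref{cor:HS}, we have $\cB'\cong\bS(G;\sF)$ for an admissible group $G$ and a stabilizer class $\sF$. Let $\Sigma$ be the class of maps inverted by $\Psi$. We show that the functor $\cB'[\Sigma^{-1}]\to\cB$ is an equivalence.

It is essentially surjective by Lemma~\ref{lem:lift}(b), applied with $Y=\bone$. Given $f\colon\Psi(Y_1)\to\Psi(Y_2)$, apply the same lemma to $(\id,f)\colon\Psi(Y_1)\to\Psi(Y_1\times Y_2)$. We obtain $s\colon Y'\to Y_1$ in $\Sigma$ and $v\colon Y'\to Y_2$ with $f=\Psi(v)\Psi(s)^{-1}$. So the functor is full.

The class $\Sigma$ is stable under composition and base change. Hence any two parallel morphisms of $\cB'[\Sigma^{-1}]$ can be written as $vs^{-1}$ and $v's^{-1}$, with the same $s\in\Sigma$. If they have the same image in $\cB$, then the equalizer of $v$ and $v'$ belongs to $\Sigma$, and so they are equal. Thus the functor is faithful.

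Conversely, let $\cB$ be a $\rB_1$-category that is a localization of some $\bS(G;\sF)$. In the latter category every diagonal $Z\to Z\times Z$ is the inclusion of a summand, so the same holds in $\cB$. Let $f\colon X\to Y$ be a map of atoms, and suppose $g,g'\colon Y\to Z$ satisfy $gf=g'f$. The map $(g,g')$ factors through the diagonal or through its complement. In the second case $(gf,g'f)$ would factor through both, contrary to axiom (c). So $g=g'$, and $f$ is an epimorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}(b)]
Let $\cB$ be a weak $\rB$-category whose atoms have finitely many quotients. Then each $h^X$ is finite by Proposition~\ref{prop:basic}(b). By \eqref{eq:Psi} and Lemma~\ref{lem:lift}(a), we have $\Emb(h^X,h^{X'})=\Hom(X',X)$. So $X\mapsto(h^X)$ is a fully faithful functor from $\cT$ to the atoms of $\cB'\cong\bS(G;\sF)$. It induces an equivalence $\cB\cong\bS(G;\sE)$, where $\sE$ is the set of stabilizers occurring in its image.

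Conversely, in any $\bS(G;\sE)$ maps of atoms are surjective, and quotients of $G/U$ correspond to members of $\sE$ containing $U$. Each of these is a union of double cosets $UgU$. There are finitely many such unions when $G$ is admissible and $U$ is open.
\end{proof}

\subsection{The distributive case}

To obtain (P2) as well, we use finite complexes in place of labeled graphs. Let $\cB$ be as in Theorem~\ref{thm:strong}(a). Then each $h^X$ is finite, and its cells form a distributive lattice once equivalent cells are identified. For subcomplexes $P$ and $Q$ of a complex $S$, let $P\vee Q$ be the set of all joins of a cell of $P$ with a cell of $Q$.

\begin{lemma} \label{lem:distrib}
$P\vee Q$ is the smallest subcomplex of $S$ containing $P$ and $Q$.
\end{lemma}

\begin{proof}
Every subcomplex containing $P$ and $Q$ contains $P\vee Q$. Taking joins with $*$ shows that $P\vee Q$ contains $P$ and $Q$. If $y\le z=p\vee q$, then distributivity in $\langle z\rangle$ shows that $y$ is a join of $y\wedge p\in P$ and $y\wedge q\in Q$. So $P\vee Q$ is a subfunctor. If $p\vee q$ and $p'\vee q'$ have an upper bound in $S$, then their join $(p\vee p')\vee(q\vee q')$ lies in $P\vee Q$.
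\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}(a)]
Let $\cA$ be the category of complexes with finitely many cells, and embeddings. It has initial object $h^{\bone}$. By Lemmas~\ref{lem:join} and~\ref{lem:distrib}, the completions $S$ of $P\leftarrow R\to Q$ with $S=P\vee Q$ form an amalgamation set, when taken up to isomorphism. By Lemma~\ref{lem:join}, a cell of such an $S$ is determined by cells $p\in P$ and $q\in Q$ together with an isomorphism from its type to an atom of $|p|\times|q|$. So the types lie in a fixed finite set, and the number of cells is bounded. Since $\Hom$ sets are finite, the amalgamation set is finite.

Gluing along a single edge (Proposition~\ref{prop:tree}) shows that this set is non-empty, and that a non-surjective embedding is not an epimorphism. By \S\ref{ss:BB} and Corollary~\ref{cor:HS}, we have $\BB(\cA)\cong\bS(G;\sF)$ for an admissible group $G$ and a stabilizer class $\sF$.

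By Yoneda's lemma and Lemma~\ref{lem:directed}(b), the functor $X\mapsto(h^X)$ is fully faithful. Thus $\cB\cong\bS(G;\sE)$, where $\sE$ consists of those $U\in\sF$ for which $G/U$ corresponds to some $h^X$. In particular, $G\in\sE$. A subcomplex of $h^X$ is finite and directed, so it has a greatest cell and is isomorphic to some $h^Y$. This means that a member of $\sF$ containing a member of $\sE$ belongs to $\sE$. Since $\sF$ is closed under finite intersections, (P2) follows.

Finally, divide $G$ by the closed normal subgroup $\bigcap_{U\in\sE}U$. The quotient is an admissible group, and (P1) now holds. Proposition~\ref{prop:pair} gives (P3).
\end{proof}

\section{Examples} \label{s:examples}

We first apply our results to relational structures, and then give the two counterexamples.

\subsection{Relational structures}

Let $\cC$ be a non-empty hereditary class of finite relational structures, with finitely many isomorphism classes of each size. Then $\BB(\cC)$ is a weak $\rB$-category with atomic final object \cite[Propositions~5.3 and~7.1]{HS}. The quotients of the atom $(A)$ form the Boolean lattice of subsets of $A$. By Theorem~\ref{thm:strong}(a), the category $\BB(\cC)$ comes from a strongly admissible pair. This covers the separable permutations of \cite[Example~7.3]{HS}, where axiom (f) fails, and the matchings of \cite[\S 7.4]{HS}, where axiom (e) fails.

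\subsection{A locally dihedral group}

We now prove Theorem~\ref{thm:strong}(b). Let $M=\bZ[\frac12]/\bZ$ and $G=M\rtimes\{\pm1\}$. Call the elements of $G$ outside $M$ \defn{reflections}, and let $\sE$ be the set of subgroups that contain a reflection. The centralizer of a reflection has order four. The subgroups containing a given reflection correspond to the subgroups of $M$, so they form a chain
\begin{displaymath}
U_0\subset U_1\subset U_2\subset\cdots\subset G, \qquad \#U_n=2^{n+1}.
\end{displaymath}

Conditions (P1) and (P2) are clear. Condition (P3) is trivial if $U$ or $V$ is $G$. Otherwise both are finite, and only finitely many elements conjugate a reflection of $V$ to a reflection of $U$. So $(G,\sE)$ is an admissible pair. Since $U_n$ is normal in $U_{n+1}$, Proposition~\ref{prop:pair}(b) shows that $\cB=\bS(G;\sE)$ is a $\rB$-category. The atom $G/U_0$ has the infinitely many quotients $G/U_n$. By Corollary~\ref{cor:HS} and Theorem~\ref{thm:adm}(b), axiom (f) must fail. It remains to check axiom (h).

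\begin{proposition}
Every equivalence relation in $\cB$ is effective.
\end{proposition}

\begin{proof}
Let $R$ be an equivalence relation on $X$. Subobjects in a $\rB$-category are summands \cite[Corollary~3.14]{HS}, so $R$ is a $G$-stable subset of $(X\times X)^\circ$. For each reflection $s$, applying $\Hom(G/\langle s\rangle,-)$ shows that $R$ restricts to an equivalence relation on the fixed set $X^s$.

Let $\overline{R}$ be the equivalence relation on the set $X$ generated by $R$. Then $X/\overline{R}$ belongs to $\cB$ and is the co-equalizer of $R$. The kernel pair of the quotient map is $\overline{R}{}^\circ$. We must therefore show that a pair $(x,y)\in\overline{R}$ fixed by a reflection lies in $R$.

Choose a shortest sequence $x=x_0,\ldots,x_k=y$ with $(x_i,x_{i+1})\in R$, and suppose $k\ge2$. No reflection fixes three consecutive terms, or we could omit the middle one. Two consecutive terms are fixed by a common reflection, so their stabilizers are comparable. If $0<i<k$ and $G_{x_i}\subset G_{x_{i+1}}$, then a reflection fixing $x_{i-1}$ and $x_i$ would fix $x_{i+1}$. Hence $G_{x_i}$ strictly contains $G_{x_{i+1}}$, and likewise $G_{x_{i-1}}$. This cannot hold for two consecutive values of $i$, so $k=2$. But then a reflection fixing $x$ and $y$ also fixes $x_1$, a contradiction.
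\end{proof}

\subsection{Nilpotent semigroups}

Finally, we prove Theorem~\ref{thm:strong}(c). Let $\cA$ be the category of finite semigroups with zero in which every product of three elements is zero. Morphisms are injective homomorphisms preserving zero. Put $\cB=\BB(\cA)$.

\begin{proposition}
$\cB$ is a finitely generated $\rB$-category with atomic final object.
\end{proposition}

\begin{proof}
The semigroup $\{0\}$ is initial. The completions of $B\leftarrow A\to C$ that are generated by $B$ and $C$ form an amalgamation set, up to isomorphism. It is finite, because a member of $\cA$ with $n$ generators has at most $n^2+n+1$ elements.

Let $X$ be a proper subobject of $Y\in\cA$. As a semigroup with zero, $Y$ is generated by its elements that are not products, so one such element $y$ lies outside $X$. Form $Z$ by adjoining to $Y$ an element $y'$ that multiplies exactly as $y$ does. Then $Z\in\cA$. The inclusion $Y\to Z$ and the map that replaces $y$ with $y'$ are distinct embeddings that agree on $X$. So epimorphisms in $\cA$ are invertible, and \S\ref{ss:BB} applies.

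Let $X_0$ be the co-product of the finitely many atoms given by semigroups with one generator. A semigroup with $n$ generators gives an atom of $X_0^n$, so $\cB$ is finitely generated.
\end{proof}

\begin{proposition}
If $\cB\cong\bS(G;\sE)$ for an admissible pair $(G,\sE)$, then $G$ has infinitely many orbits on the fourth Cartesian power of some atom. In particular, the pair is not strongly admissible.
\end{proposition}

\begin{proof}
Write $\Omega(Y)$ for the transitive $G$-set corresponding to $Y\in\cA$. Let $L=\{0,a\}$, with $a^2=0$. A non-zero element $y\in Y$ of square zero defines an embedding $L\to Y$, and thus a map $\Omega(Y)\to\Omega(L)$, which we write as $\omega\mapsto\omega(y)$. Distinct maps out of a transitive set differ at every point. So for fixed $\omega$, the points $\omega(y)$ are distinct.

Suppose that $y$, $y'$, and $yy'$ are non-zero and of square zero. We claim that
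\begin{equation} \label{eq:fix}
G_{\omega(y)}\cap G_{\omega(y')}\subset G_{\omega(yy')}.
\end{equation}
The left side $V$ contains $G_\omega$, so it belongs to $\sE$ by (P2). The map $\Omega(Y)\to G/V$ taking $\omega$ to the identity coset therefore corresponds to a subobject $Y_0$ of $Y$. The maps to $\Omega(L)$ defined by $y$ and $y'$ factor through $G/V$, so $y$ and $y'$ lie in $Y_0$. Hence $yy'\in Y_0$, and the map defined by $yy'$ also factors through $G/V$. This proves the claim.

Fix $n$, and let $A=\{0,a_0,\ldots,a_n\}$ with all products zero. Define $B=A\cup\{b\}$ and $C=A\cup\{c\}$ by
\begin{displaymath}
ba_i=a_{i+1} \quad (\text{$i<n$ even}), \qquad ca_i=a_{i+1} \quad (\text{$i<n$ odd}),
\end{displaymath}
with all other products zero. Both belong to $\cA$. Choose $\alpha\in\Omega(A)$, and lift it to $\beta\in\Omega(B)$ and $\gamma\in\Omega(C)$. Let $W$ be the stabilizer of the triple $(\beta(b),\gamma(c),\alpha(a_0))$. Applying \eqref{eq:fix} alternately to $\beta$ and $\gamma$, we find that $W$ fixes every $\alpha(a_i)$. These points are distinct, so the quadruples
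\begin{displaymath}
(\beta(b),\gamma(c),\alpha(a_0),\alpha(a_i)), \qquad 0\le i\le n,
\end{displaymath}
lie in distinct orbits on $\Omega(L)^4$. As $n$ is arbitrary, there are infinitely many orbits. For an admissible group, a finite product of transitive sets with open stabilizers has finitely many orbits, and the last assertion follows.
\end{proof}

\end{document}
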